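\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gcrd}{gcrd}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\FF}{\mathbf F}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathrm N}
\newcommand{\Nk}{\mathcal N_k}
\newcommand{\wf}{\mathrm{wt}_{\FF}}
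\newcommand{\dF}{\mathrm d_{\FF}}
\newcommand{\dsrk}{\mathrm d_{\mathrm{srk}}}

\title[A short proof for skew polynomial MSRD codes]{A short proof of the skew polynomial construction of maximum sum-rank distance codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neri and Santonastaso showed that certain quotients of a skew polynomial ring are isometric to sum-rank metric spaces over division rings, and that they contain two families of maximum sum-rank distance (MSRD) codes. We give a short self-contained proof of these results for an arbitrary cyclic Galois extension. It rests on one formula for a characteristic polynomial: taking degrees gives the isometry, and taking constant coefficients gives the MSRD property. Beyond elementary algebra, we only use Wedderburn's structure theorem for simple algebras.
\end{abstract}

\maketitle

\tableofcontents

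\section{Introduction}

\noindent\textbf{Context.}
The sum-rank distance between two tuples of matrices is the sum of the ranks of their blockwise differences. Blocks of size one give the Hamming distance, and a single block gives the rank distance. Codes meeting the Singleton bound for this distance are called \emph{maximum sum-rank distance (MSRD) codes}. The basic examples are the linearized Reed--Solomon codes of Mart\'inez-Pe\~nas \cite{MP}, made of skew polynomials of small degree. The degree may be allowed to grow by one if the leading and constant coefficients are constrained so as to violate a norm identity going back to Gow and Quinlan \cite{GQ}. This was done by Sheekey \cite{She16} and by Trombetti and Zhou \cite{TZ} for the rank metric, and by Neri \cite{Neri} for the sum-rank metric. Quotients by more general central polynomials, which lead to matrices over division rings, were treated for one block in \cite{She20,TP,LSS}.

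\medskip

Neri and Santonastaso \cite{NS} unified these constructions. Let $\LL/\K$ be a cyclic Galois extension of degree $n$ with group $\langle\sigma\rangle$, and let $R=\LL[x;\sigma]$. Take distinct monic irreducible polynomials $F_1,\ldots,F_t\neq y$ of degree $s$ in $\K[y]$, such that each $F_i(x^n)$ has $m$ irreducible factors in $R$. Put $H=F_1\cdots F_t$ and $\ell=n/m$. Their main result has three parts.
\begin{enumerate}[(I)]
\item There is an isomorphism $\Phi\colon R/RH(x^n)\to\bigoplus_{i=1}^tM_m(\D_i)$, where the $\D_i$ are division rings \cite[Theorem 3.4]{NS}.
\item The ranks of the blocks of $\Phi(a+RH(x^n))$ add up to $tm-\frac1{s\ell}\deg\gcrd(a,H(x^n))$, where $\gcrd$ is the greatest common right divisor \cite[Theorem 3.8]{NS}.
\item Under explicit norm conditions, two families $S_{n,s\ell,k}(\eta,\rho,\FF)$ and $D_{n,s\ell,k}(\gamma,\FF)$ of spaces of skew polynomials are MSRD codes \cite[Theorems 4.6, 4.9 and 5.3]{NS}.
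\end{enumerate}

\medskip

Their proof reduces (II) and (III) to two separate theorems on one block. For (II) it quotes the rank formula of \cite{She20,TP}. For (III) it factors a codeword of low weight into irreducibles, finds the minimal central multiple and the degree of each factor, and quotes the norm formula of \cite{She20,LSS} for irreducible skew polynomials. In \cite[Section 3.2]{LSS}, that formula is obtained by showing that a characteristic polynomial is a power of $F_i$, through a comparison of minimal polynomials over $\K$ and over $\LL$ and the Galois action on the factors of $F_i$. Pumpl\"un \cite{Pum} has recently enlarged both families and given necessary and sufficient conditions for the MSRD property. There too, (II) is deduced from the quoted rank formula \cite[Lemma 3.4]{Pum}, and the sufficient norm condition \cite[Corollary 5.4]{Pum} is derived from \cite{NS}. A short root count is available for untwisted codes over finite fields \cite{GMP}, but it does not give the norm conditions.

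\bigskip

\noindent\textbf{Our contribution.}
We prove (I), (II) and (III) in full generality, without assuming either of the one-block theorems. For a left $R$-module $V$ of finite dimension over $\LL$, let $\chi(V)$ be the characteristic polynomial of $x^n$ acting on $V$. In Theorem~\ref{th:key} we show that, if $a\in R$ is represented by the matrices $(X_1,\ldots,X_t)$, then
\[
\chi\left(\frac{R}{Ra+RH(x^n)}\right)=\prod_{i=1}^tF_i^{\,\ell(m-\rk X_i)}.
\]
Comparing degrees gives (II). For a codeword of too small weight the module on the left is $R/Ra$, and comparing constant coefficients gives (III).

The formula is proved by counting columns. On the whole $i$-th block, $x^n$ has characteristic polynomial $F_i^n$, as one sees in the monomial basis. The block consists of $m$ isomorphic columns, so each column contributes the monic $m$-th root $F_i^\ell$, and $m-\rk X_i$ columns survive in the quotient. No codeword is factored, and neither minimal central multiples nor minimal polynomials appear. Noncommutative $\D_i$ and inseparable $F_i$ need no special treatment.

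The invariant $\chi$ is well known. Caruso and Le Borgne \cite{CLB} identified it with the reduced norm over finite fields. The computation of its constant coefficient in Lemma~\ref{lem:chi}(b) is the one used by Sheekey \cite{She20}, and its value on a simple module was found in \cite{LSS}. Berardini and Caruso \cite{BC} bounded coranks by vanishing orders of the reduced norm, and the decomposition of our quotient into simple modules is standard; see e.g.\ \cite[Proposition 3.8]{Pum}. What we add is the organization of the proof: one extraction of an $m$-th root replaces the analysis of irreducible skew polynomials, and the rank and norm formulas then follow together, for all blocks at once. The other topics of \cite{NS}, such as the attainable number of blocks and code equivalence, are not treated here.

\bigskip

\noindent\textbf{Outline.}
Section~\ref{sec:prel} fixes the notation and includes proofs of the classical facts we need. Parts (I) and (II) are proved in Section~\ref{sec:repr}. Part (III) is proved in Section~\ref{sec:codes}, except for a variant specific to finite fields, which is in Section~\ref{sec:finite}.

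\section{Preliminaries}\label{sec:prel}

Throughout, $\LL/\K$ is a cyclic Galois extension of degree $n\geq1$, $\sigma$ generates its Galois group, and $\N=\N_{\LL/\K}$ is its norm. Modules are left modules.

\subsection{Sum-rank metric codes}

Let $\D$ be a division ring. The \textbf{rank} $\rk X$ of $X\in M_m(\D)$ is the dimension of the right $\D$-span of its columns. Choosing bases adapted to the kernel and the image of $X$, we can write
\begin{equation}\label{eq:normalform}
X=YEZ,\qquad E=\begin{pmatrix}I_{\rk X}&0\\0&0\end{pmatrix},\qquad Y,Z\in M_m(\D)\text{ invertible}.
\end{equation}

Let $\D_1,\ldots,\D_t$ be division algebras of the same finite dimension $b$ over a field $\K'$. The \textbf{sum-rank distance} on $\bigoplus_{i=1}^tM_m(\D_i)$ is $\dsrk(X,X')=\sum_i\rk(X_i-X_i')$. A \textbf{$\K'$-linear code} is a nonzero $\K'$-subspace $\C$ of this space, and its \textbf{minimum distance} $d$ is the least distance from $0$ of a nonzero element of $\C$. A tuple has $tm$ rows in total, and a nonzero codeword has at least $d$ nonzero rows. Erasing $d-1$ fixed rows is therefore injective on $\C$, which gives the Singleton bound (cf.\ \cite{MP})
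\begin{equation}\label{eq:singleton}
\dim_{\K'}\C\leq bm(tm-d+1).
\end{equation}
The code is \textbf{MSRD} if equality holds.

\subsection{Skew polynomial rings}

The ring $R=\LL[x;\sigma]$ consists of the polynomials $a=\sum_ja_jx^j$ with $a_j\in\LL$, multiplied according to the rule $xc=\sigma(c)x$ for $c\in\LL$. In a product, degrees add and constant coefficients multiply. By division with remainder, each nonzero left ideal equals $Rg$ for a unique monic $g$, and the classes of the $x^j$ with $j<\deg g$ form an $\LL$-basis of $R/Rg$. The monic generator of $Ra+Ra'$ is the \textbf{greatest common right divisor} $\gcrd(a,a')$. A polynomial commutes with $\LL$ exactly when it lies in $\LL[x^n]$, and with $x$ exactly when its coefficients lie in $\K$. Hence the center of $R$ is $\K[x^n]$.

A nonconstant $f\in R$ is \textbf{irreducible} if it is not a product of two nonconstant polynomials, that is, if $R/Rf$ is a simple module. The endomorphisms of $R/Rf$ are the maps $u+Rf\mapsto ug+Rf$ with $fg\in Rf$. Thus $\End_R(R/Rf)^{\mathrm{op}}$ is isomorphic to the \textbf{eigenring}
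\[
\E(f)=\{g\in R: fg\in Rf\}/Rf.
\]

We quote the following textbook result.

\begin{theorem}[Wedderburn; see {\cite[\S3]{Lam}}]\label{th:wedderburn}
Let $A$ be a finite-dimensional simple $\K$-algebra, of composition length $m$ as a module over itself, and let $V$ be a simple $A$-module. Then $\D=\End_A(V)^{\mathrm{op}}$ is a division ring and $A\cong M_m(\D)$ as $\K$-algebras.
\end{theorem}

Its application to $R$ is classical; see \cite[Chapter 1]{Jac}.

\begin{proposition}\label{prop:block}
Let $F\neq y$ be monic and irreducible in $\K[y]$, and suppose that $F(x^n)$ is a product of $m$ irreducible elements of $R$. For every irreducible factor $f$ of $F(x^n)$, the ring $\E(f)$ is a division ring and $R/RF(x^n)\cong M_m(\E(f))$ as $\K$-algebras.
\end{proposition}

\begin{proof}
We first check that $A=R/RF(x^n)$ is simple. Let $Rg$, with $g$ monic, be a two-sided ideal containing $F(x^n)$. Since $F(0)\neq0$, we have $g_0\neq0$. The commutators $gx-xg$ and $gc-cg$, for $c\in\LL$, lie in $Rg$ and have degree at most $\deg g$, so they are scalar multiples of $g$. Their constant coefficients are zero, so they vanish. Hence $g=G(x^n)$ with $G\in\K[y]$. The remainder of $F$ modulo $G$ gives an element of $Rg$ of degree less than $\deg g$, so $G$ divides $F$. Therefore $G=1$ or $G=F$, and $A$ is simple.

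For nonzero $h,v\in R$, right multiplication by $v$ induces an isomorphism $R/Rh\cong Rv/Rhv$. So, if $F(x^n)=h_1\cdots h_m$ with the $h_j$ irreducible, the chain $R\supset Rh_m\supset\cdots\supset Rh_1\cdots h_m$ shows that $A$ has length $m$. Likewise, if $F(x^n)=ufv$, then $R/Rf\cong Rv/Rfv$ is a subquotient of $A$, and thus a simple $A$-module. Now apply Theorem~\ref{th:wedderburn}.
\end{proof}

\section{Matrix algebras and characteristic polynomials}\label{sec:repr}

In this section we set up the matrix representation of \cite{NS} and prove the formula on which all later results depend.

\subsection{The matrix representation}

\begin{definition}[see {\cite[Definition 3.1]{NS}}]
Let $F_1,\ldots,F_t\neq y$ be distinct monic irreducible polynomials of degree $s$ in $\K[y]$. The tuple $\FF=(F_1,\ldots,F_t)$ is \textbf{$(s,m)$-admissible} if each $F_i(x^n)$ is a product of $m$ irreducible elements of $R$.
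\end{definition}

We fix such a tuple for the rest of the paper, and write
\[
H=F_1\cdots F_t,\qquad \ell=n/m,\qquad \overline a=a+RH(x^n)\quad\text{for }a\in R.
\]
For each $i$ we choose an irreducible factor $f_i$ of $F_i(x^n)$ and put $\D_i=\E(f_i)$. We also choose any $\K$-algebra isomorphism $\mathcal M_i\colon R/RF_i(x^n)\to M_m(\D_i)$, which exists by Proposition~\ref{prop:block}.

\begin{theorem}[{\cite[Theorem 3.4]{NS}}]\label{th:iso}
The reduction map $R/RH(x^n)\to\bigoplus_{i=1}^tR/RF_i(x^n)$ is an isomorphism of $\K$-algebras and of $R$-modules. Its composition with $(\mathcal M_1,\ldots,\mathcal M_t)$ is therefore a $\K$-algebra isomorphism
\[
\Phi\colon R/RH(x^n)\longrightarrow\bigoplus_{i=1}^tM_m(\D_i).
\]
\end{theorem}

\begin{proof}
Reduction respects both structures. Choose $e_i\in\K[y]$ congruent to $1$ modulo $F_i$ and to $0$ modulo $F_j$ for $j\neq i$. Given $u_1,\ldots,u_t\in R$, the element $\sum_iu_ie_i(x^n)$ reduces to $u_i$ modulo $F_i(x^n)$ for every $i$, so the map is onto. Both sides have dimension $nst$ over $\LL$.
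\end{proof}

\subsection{The main formula and the isometry}

\begin{definition}
Let $V$ be an $R$-module of finite dimension over $\LL$. Its \textbf{characteristic polynomial} $\chi(V)\in\LL[y]$ is the monic characteristic polynomial of the map $v\mapsto x^nv$, which is $\LL$-linear because $x^n$ is central.
\end{definition}

The polynomial $\chi(V)$ has degree $\dim_\LL V$, depends only on the isomorphism class of $V$, and satisfies $\chi(V\oplus V')=\chi(V)\chi(V')$. We need two computations in the monomial basis.

\begin{lemma}\label{lem:chi}
\begin{enumerate}[(a)]
\item If $F\in\K[y]$ is monic of degree $s$, then $\chi(R/RF(x^n))=F^n$.
\item If $a\in R$ has degree $\delta\geq1$, then $\chi(R/Ra)$ has constant coefficient $(-1)^{\delta(n-1)}\N(a_0/a_\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split the monomial basis into the $n$ lists $x^j,x^{j+n},\ldots,x^{j+(s-1)n}$, for $0\leq j<n$. Since $F(x^n)x^j\in RF(x^n)$, the element $x^n$ acts on the span of each list by the companion matrix of $F$.

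(b) In the basis $1,x,\ldots,x^{\delta-1}$, left multiplication by $x$ sends a coordinate column $v$ to $C\sigma(v)$, where $C$ is the companion matrix of $a_\delta^{-1}a$. So $x^n$ has matrix $C\sigma(C)\cdots\sigma^{n-1}(C)$, whose determinant is $\N(\det C)$. The constant coefficient is thus $(-1)^\delta\N(\det C)$, and $\det C=(-1)^\delta a_0/a_\delta$.
\end{proof}

For $a\in R$, put $Q_a=R/(Ra+RH(x^n))$.

\begin{theorem}\label{th:key}
The number $\ell$ is an integer. If $a\in R$ and $\Phi(\overline a)=(X_1,\ldots,X_t)$, then
\begin{equation}\label{eq:key}
\chi(Q_a)=\prod_{i=1}^tF_i^{\,\ell(m-\rk X_i)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $R$ act on $A_i=M_m(\D_i)$ and on the column space $V_i=\D_i^m$ through $\mathcal M_i$. Splitting matrices into columns gives $R/RF_i(x^n)\cong A_i\cong V_i^{\oplus m}$. By Lemma~\ref{lem:chi}(a),
\[
\chi(V_i)^m=F_i^n.
\]
By unique factorization, a monic polynomial in $\LL[y]$ is determined by its $m$-th power. As $\sigma$ fixes the coefficients of $F_i^n$, it follows that $\chi(V_i)\in\K[y]$. Since $F_i$ is irreducible in $\K[y]$, we conclude that $m$ divides $n$ and $\chi(V_i)=F_i^\ell$.

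The map $\Phi$ induces an isomorphism of $R$-modules $Q_a\cong\bigoplus_iA_i/A_iX_i$. Write $X_i=YEZ$ as in Eq.~\eqref{eq:normalform}. Then $A_iX_i=A_iEZ$, so right multiplication by $Z$ induces an isomorphism $A_i/A_iE\cong A_i/A_iX_i$. The left ideal $A_iE$ consists of the matrices whose last $m-\rk X_i$ columns are zero. Hence $A_i/A_iX_i\cong V_i^{\oplus(m-\rk X_i)}$, and Eq.~\eqref{eq:key} follows.
\end{proof}

Following \cite[Definition 3.5]{NS}, the \textbf{$\FF$-weight} and the \textbf{$\FF$-distance} on $R/RH(x^n)$ are
\[
\wf(\overline a)=tm-\frac1{s\ell}\deg\gcrd(a,H(x^n)),\qquad \dF(\overline a,\overline{a'})=\wf(\overline a-\overline{a'}).
\]

\begin{theorem}[{\cite[Theorem 3.8]{NS}}]\label{th:isometry}
If $\Phi(\overline a)=(X_1,\ldots,X_t)$, then $\wf(\overline a)=\sum_i\rk X_i$. Consequently, $\Phi$ is an isometry from $(R/RH(x^n),\dF)$ onto $\bigl(\bigoplus_iM_m(\D_i),\dsrk\bigr)$.
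\end{theorem}

\begin{proof}
The left side of Eq.~\eqref{eq:key} has degree $\dim_\LL Q_a=\deg\gcrd(a,H(x^n))$, and the right side has degree $s\ell(tm-\sum_i\rk X_i)$.
\end{proof}

\section{Maximum sum-rank distance codes}\label{sec:codes}

We now identify subsets of $R/RH(x^n)$ with their images under $\Phi$, and turn to the constant coefficients in Eq.~\eqref{eq:key}. Fix an integer $k$ with $1\leq k<tm$, and set
\[
\Nk=\left\{(-1)^{sk\ell(n-1)}\prod_{i=1}^tF_i(0)^{j_i\ell}\;:\;j_1,\ldots,j_t\in\{0,\ldots,m\},\ j_1+\cdots+j_t=k\right\}\subseteq\K^*.
\]

\begin{corollary}\label{cor:norm}
Let $a\in R$ be nonzero, with $\deg a\leq sk\ell$ and $\wf(\overline a)\leq tm-k$. Then both inequalities are equalities, and $\N(a_0/a_{sk\ell})\in\Nk$.
\end{corollary}

\begin{proof}
Let $\Phi(\overline a)=(X_1,\ldots,X_t)$ and $j_i=m-\rk X_i$. By Theorem~\ref{th:isometry}, $\sum_ij_i\geq k$. Since $Q_a$ is a quotient of $R/Ra$,
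\[
sk\ell\leq s\ell\sum_ij_i=\dim_\LL Q_a\leq\dim_\LL R/Ra=\deg a\leq sk\ell.
\]
Equality holds throughout, so $\sum_ij_i=k$, $\deg a=sk\ell$ and $Q_a=R/Ra$. Now put $y=0$ in Eq.~\eqref{eq:key} and use Lemma~\ref{lem:chi}(b).
\end{proof}

The codes of \cite{NS} only restrict the two extreme coefficients of a polynomial, as in \cite{She16}, so we treat them together. A common generalization of the two families also appears in \cite[Section 11]{Pum}. For $W\subseteq\LL^2$, let
\[
\C_k(W)=\{\overline a\;:\;a\in R,\ \deg a\leq sk\ell,\ (a_0,a_{sk\ell})\in W\}.
\]

\begin{proposition}\label{prop:criterion}
Let $\K'$ be a subfield of $\K$ with $[\K:\K']<\infty$, and let $W\subseteq\LL^2$ be a $\K'$-subspace of dimension $[\LL:\K']$. Suppose that $\N(u/v)\notin\Nk$ whenever $(u,v)\in W$ and $v\neq0$. Then $\C_k(W)$ is a $\K'$-linear MSRD code of minimum distance $tm-k+1$.
\end{proposition}

\begin{proof}
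As $0<sk\ell<\deg H(x^n)$, the code has dimension $sk\ell[\LL:\K']$ over $\K'$. By Corollary~\ref{cor:norm}, its minimum distance $d$ is at least $tm-k+1$. Comparing dimensions in $M_m(\D_i)\cong R/RF_i(x^n)$ gives $m\dim_{\K'}\D_i=s\ell[\LL:\K']$ for every $i$. So Eq.~\eqref{eq:singleton} reads $k\leq tm-d+1$, and it holds with equality.
\end{proof}

\begin{definition}[see {\cite[Definitions 4.5 and 4.8]{NS}}]
Let $\eta,\gamma\in\LL$. For $\rho\in\Aut(\LL)$, put
\[
S_{n,s\ell,k}(\eta,\rho,\FF)=\C_k\bigl(\{(u,\eta\rho(u)):u\in\LL\}\bigr).
\]
Given a subfield $\LL'$ with $[\LL:\LL']=2$, put
\[
D_{n,s\ell,k}(\gamma,\FF)=\C_k(\LL'\times\gamma\LL').
\]
\end{definition}

\begin{theorem}[cf.\ {\cite[Theorem 4.6]{NS}}]\label{th:S}
Let $\K'=\K\cap\LL^\rho$ be the field of elements of $\K$ fixed by $\rho$. Assume that $[\K:\K']<\infty$ and that
\[
\N_{\LL/\K'}(\eta)\,\N_{\K/\K'}(\nu)\neq1\qquad\text{for every }\nu\in\Nk.
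\]
Then $S_{n,s\ell,k}(\eta,\rho,\FF)$ is a $\K'$-linear MSRD code of minimum distance $tm-k+1$.
\end{theorem}

\begin{proof}
The pairs $(u,\eta\rho(u))$ form a $\K'$-space of dimension $[\LL:\K']$. Suppose that $v=\eta\rho(u)\neq0$, and let $\nu=\N(u/v)$. Since $\rho$ is a $\K'$-automorphism of $\LL$, the elements $u$ and $\rho(u)$ have the same norm over $\K'$. Hence $\N_{\K/\K'}(\nu)=\N_{\LL/\K'}(u/v)=\N_{\LL/\K'}(\eta)^{-1}$. Thus $\nu\notin\Nk$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{theorem}[cf.\ {\cite[Theorem 4.9]{NS}}]\label{th:D}
Assume that $\K\subseteq\LL'$ and that, for every $\nu\in\Nk$, the element $\nu\N(\gamma)$ is not a square in $\K$. Then $D_{n,s\ell,k}(\gamma,\FF)$ is a $\K$-linear MSRD code of minimum distance $tm-k+1$.
\end{theorem}

\begin{proof}
The hypothesis forces $\gamma\neq0$, so $W=\LL'\times\gamma\LL'$ has dimension $[\LL:\K]$ over $\K$. If $(u,v)\in W$ and $v\neq0$, then $w=\gamma u/v$ lies in $\LL'$. Therefore $\N(u/v)\N(\gamma)=\N(w)=\N_{\LL'/\K}(w)^2$ is a square in $\K$. Thus $\N(u/v)\notin\Nk$, and Proposition~\ref{prop:criterion} applies with $\K'=\K$.
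\end{proof}

\begin{remark}\label{rem:strength}
The conditions in \cite{NS} are imposed for all nonnegative integers $j_i$ with sum $k$, while $\Nk$ only involves those with $j_i\leq m$. So the hypotheses of \cite{NS} imply ours. In Theorem~\ref{th:D} the degree $n$ is even, and hence the sign in $\Nk$ agrees with the sign $(-1)^{sk\ell}$ of \cite[Theorem 4.9]{NS}. For conditions on the first family that are also necessary, see \cite[Theorems 5.2 and 7.2]{Pum}.
\end{remark}

\section{Codes over finite fields}\label{sec:finite}

Let $\K=\F_q$ and $\LL=\F_{q^n}$. Here the second family does not require $\LL'$ to contain $\K$.

\begin{theorem}[cf.\ {\cite[Theorem 5.3]{NS}}]\label{th:Dfinite}
Let $\LL'$ be a subfield with $[\LL:\LL']=2$, and let $\K'=\K\cap\LL'$. Assume that, for every $\nu\in\Nk$, the element $\nu\N(\gamma)$ is not a square in $\K$. Then $D_{n,s\ell,k}(\gamma,\FF)$ is a $\K'$-linear MSRD code of minimum distance $tm-k+1$.
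\end{theorem}

\begin{proof}
Again $\gamma\neq0$, and $W=\LL'\times\gamma\LL'$ has dimension $[\LL:\K']$ over $\K'$. Let $(u,v)\in W$ with $v\neq0$. Since $\LL$ is the unique quadratic extension of the finite field $\LL'$, the element $\gamma u/v\in\LL'$ equals $z^2$ for some $z\in\LL$. Then $\N(u/v)\N(\gamma)=\N(z)^2$, so $\N(u/v)\notin\Nk$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

The statements \cite[Theorems 5.1 and 5.3]{NS} follow by taking $m=n$, and so $\ell=1$, in Theorems~\ref{th:S} and~\ref{th:Dfinite}. For $n=1$ the sum-rank distance is the Hamming distance on $\F_{q^s}^t$, and both families consist of additive MDS codes. We close with an example in which the restriction $j_i\leq m$ of Remark~\ref{rem:strength} makes a difference.

\begin{example}
Take $q=5$, $n=2$, $\FF=(y-1,y-2)$, $k=3$ and $\rho=\mathrm{id}$. The norm is onto and $x^2-\N(\alpha)=(x+\sigma(\alpha))(x-\alpha)$, so $\FF$ is $(1,2)$-admissible. A pair $(j_1,j_2)$ with sum $3$ gives the value $(-1)^3(-1)^{j_1}(-2)^{j_2}=2^{j_2}$. These values fill $\F_5^*$, so no $\eta\neq0$ satisfies the hypothesis of \cite[Theorem 4.6]{NS}. However, $\mathcal N_3=\{2,4\}$, and Theorem~\ref{th:S} applies with $\eta=1$. The polynomials
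\[
a_0+a_1x+a_2x^2+a_0x^3,\qquad a_0,a_1,a_2\in\F_{25},
\]
therefore give an MSRD code of minimum distance $2$ in $M_2(\F_5)\oplus M_2(\F_5)$. \hfill$\lozenge$
\end{example}

\begin{thebibliography}{99}

\bibitem{BC}
E.~Berardini and X.~Caruso.
Algebraic Geometry codes in the sum-rank metric.
arXiv:2303.08903, 2023.

\bibitem{CLB}
X.~Caruso and J.~Le~Borgne.
Some algorithms for skew polynomials over finite fields.
arXiv:1212.3582, 2012.

\bibitem{GMP}
A.~Giannoni, G.~Micheli, and M.~Papikian.
A general construction of codes from Drinfeld modules.
arXiv:2609.01484, 2026.

\bibitem{GQ}
R.~Gow and R.~Quinlan.
Galois theory and linear algebra.
\emph{Linear Algebra Appl.}, 430:1778--1789, 2009.

\bibitem{Jac}
N.~Jacobson.
\emph{Finite-Dimensional Division Algebras over Fields}.
Springer, 1996.

\bibitem{Lam}
T.~Y.~Lam.
\emph{A First Course in Noncommutative Rings}.
Springer, second edition, 2001.

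\bibitem{LSS}
F.~J.~Lobillo, P.~Santonastaso, and J.~Sheekey.
Quotients of skew polynomial rings: new constructions of division algebras and MRD codes.
arXiv:2502.13531, 2025.

\bibitem{MP}
U.~Mart\'inez-Pe\~nas.
Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring.
\emph{J. Algebra}, 504:587--612, 2018.

\bibitem{Neri}
A.~Neri.
Twisted linearized Reed--Solomon codes: a skew polynomial framework.
\emph{J. Algebra}, 609:792--839, 2022.

\bibitem{NS}
A.~Neri and P.~Santonastaso.
Skew polynomial representations of matrix algebras and applications to coding theory.
arXiv:2512.08602, 2025.

\bibitem{Pum}
S.~Pumpl\"un.
A skew polynomial framework for constructing linear maximum sum-rank distance codes.
arXiv:2612.02633, 2026.

\bibitem{She16}
J.~Sheekey.
A new family of linear maximum rank distance codes.
\emph{Adv. Math. Commun.}, 10:475--488, 2016.

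\bibitem{She20}
J.~Sheekey.
New semifields and new MRD codes from skew polynomial rings.
\emph{J. Lond. Math. Soc.}, 101:432--456, 2020.

\bibitem{TP}
D.~Thompson and S.~Pumpl\"un.
Division algebras and MRD codes from skew polynomials.
arXiv:2103.12691, 2021.

\bibitem{TZ}
R.~Trombetti and Y.~Zhou.
A new family of MRD codes in $\F_q^{2n\times2n}$ with right and middle nuclei $\F_{q^n}$.
\emph{IEEE Trans. Inform. Theory}, 65:1054--1062, 2019.

\end{thebibliography}

\end{document}
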